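\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Winding strings and the threshold for wormhole entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I compute the entanglement of multiboundary wormhole states in symmetric orbifolds, with every winding sector included. For a network of thermofield doubles the sum over sectors can be done exactly, and it replaces each area in the Ryu-Takayanagi formula by the entropy of a multiplicity space of the symmetric group. For $N$ copies of a lattice theory this has two consequences at large $N$. On any fixed surface of negative Euler characteristic the entanglement is $o(N)$, so the whole Ryu-Takayanagi entropy is missing. It returns discontinuously when the horizons grow like $\log N$. A three-boundary wormhole whose horizon lengths obey the triangle inequalities has the expected entanglement if their sum exceeds $(24/c)\log N$, and loses it below that value.
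\end{abstract}
\maketitle

A wormhole joining several asymptotic regions is expected to be the geometric form of entanglement between the theories on its boundaries [1]. The Ryu-Takayanagi (RT) formula [2] makes this quantitative when strings are small. Fujita, Hatsuda and Takayanagi [3] applied it to a type IIB wormhole [4] and found less entanglement than a wormhole should carry. Patrascu [5] attributed the deficit to strings that wind the throat. On this proposal, splitting and joining move entanglement into structure that point particles cannot resolve, and the area must be corrected accordingly. The argument of [5] is qualitative and gives no corrected formula. It therefore leaves open how much entanglement is lost and when the expected amount is recovered.

In this article I answer both questions in a setting where the winding sectors are known exactly. This is the symmetric orbifold, obtained from $N$ copies of a seed theory of central charge $c$ by gauging $S_N$. Its states on a circle are collections of strings whose winding numbers add up to $N$ [6]. For the supersymmetric $T^4$ seed these are the winding strings of tensionless string theory in $AdS_3$ [7]. The path integral on a surface with several boundaries prepares a wormhole state [8], [9]. In the orbifold it is a sum over all $N$-sheeted covers of the surface, that is, over all the ways in which the strings can split and join.

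For the three-boundary wormhole with horizon lengths $A_1,A_2,A_3$, in AdS units, the RT formula predicts
\begin{equation}\label{RT}
S_1=\frac{Nc}{6}\,\min(A_1,\,A_2+A_3).
\end{equation}
Marolf, Maxfield, Peach and Ross [10] explained this for long horizons in a fixed theory, where the state becomes a network of thermofield doubles. Bulk loops [11] correct (\ref{RT}) only at relative order $1/N$.

Symmetric orbifolds agree with gravity in the torus free energy [12] and in the second R\'enyi entropy of two intervals. Headrick [13] suggested that the agreement extends to the other entropies, but the third R\'enyi entropy is not universal [14]. The entanglement of individual long strings was studied in [15]. Eberhardt [16] interpreted bulk geometries as condensates of winding strings, using the sum over covers [17], and checked this for a torus boundary. I know of no earlier calculation of the von Neumann entropy of a wormhole with three or more boundaries in these theories. I find that winding changes it at leading order.

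Consider a surface of Euler characteristic $\chi<0$, drawn as a ribbon graph. It has $E$ strips $e$, of width $\beta/2$ and length $\ell_e$, whose ends are attached to $V$ junctions $v$ of valence $k_v\ge3$. Thus $\chi=V-E$. Each boundary circle is a chain of strip sides meeting at corners. For a set $X$ of boundaries, $\partial X$ denotes the strips with exactly one side in $X$. In sums over $e\ni v$ a loop counts twice.

The seed is a nearest-neighbour spin model with finitely many states per site. Its bond weight is a positive definite matrix with positive entries, as in the critical Ising model. The lattice spacing, $\beta$ and the junctions stay fixed as $N\to\infty$, and $C$ denotes constants independent of $N$.

In the orbifold, each strip side carries a link variable in $S_N$ and $N$ copies of its spins, referred to the frame at one end of the strip. Each corner carries $N$ copies of its spins. The projector $\Pi$ onto physical states averages over an independent $S_N$ at each corner. Gauge fixing leaves one holonomy per boundary, whose cycles are the winding strings. A cover is specified by one permutation per strip. The wormhole state $\Phi$ is obtained by summing the seed path integral over covers and applying $\Pi$.

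Let $z_v$ be the configuration of all spins in junction $v$, including the end columns of its strips, and let $J_v(z_v)>0$ be its weight. Let $W_e(x,x';z,z')$ be the amplitude of a strip with spins $x,x'$ on its sides and junction configurations $z,z'$ at its ends. I associate to the strip the bipartite state
\begin{equation}
\phi_e\propto\sum W_e(x,x';z,z')\,|x,z,z'\rangle\,|x',z,z'\rangle .
\end{equation}
Its reduced density operator $\tau_e$ acts on a space $\mathcal V_e$, and I normalise it to have largest eigenvalue one. I write
\begin{equation}
D_e=\Tr\tau_e=N^{\delta_e},\qquad \rho_e=\tau_e/D_e .
\end{equation}
The network of [10] corresponds to the entropy $N\sum_{e\in\partial X}s_e$, where $s_e$ is the entropy of $\rho_e$.

The first result is that for fixed lengths $\ell_e$, however large, every set of boundaries has
\begin{equation}\label{fixed}
S(X)=O\!\left(\frac{N\log\log N}{\log N}\right).
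\end{equation}
The second concerns lengths $\ell_e=O(\log N)$. Fix $\eta>0$. If every junction satisfies
\begin{equation}\label{above}
\sum_{e\ni v}\min(\delta_e,1)\ge k_v-2+\eta ,
\end{equation}
then
\begin{equation}\label{restored}
S(X)=N\sum_{e\in\partial X}s_e+O\big(N\sqrt{\log N}\big).
\end{equation}
For (\ref{restored}) I assume a finite specific heat, in the sense that near $\alpha=1$
\begin{equation}\label{heat}
\log\Tr\rho_e^\alpha=(1-\alpha)s_e+O\big((\alpha-1)^2\ell_e+1\big).
\end{equation}
This holds for the Ising chain, which is a system of free fermions. If instead all strips and junctions satisfy
\begin{equation}\label{below}
\delta_e\le1-\eta,\qquad \sum_{e\ni v}\delta_e\le k_v-2-\eta ,
\end{equation}
then $S(X)=O(N)$. The RT value in this regime is of order $N\log N$.

To prove these statements I first omit the junction weights and the corner spins, and consider
\begin{equation}
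\Psi=\Pi\bigotimes_e\Omega_e,\qquad
\Omega_e=\sum_{g\in S_N}|g\rangle|g\rangle\otimes\phi_e^{\otimes N}.
\end{equation}
This is the network of thermofield doubles summed over all winding sectors. It can be diagonalised by the character methods of two-dimensional gauge theory [18], which have been applied to entanglement in [19], [20].

Label the irreducible representations of $S_N$ by Young diagrams $\lambda$, of dimension $d_\lambda$. They are all real. Under the gauge groups at its two ends, a strip side decomposes as
\begin{equation}
L^2(S_N)\otimes\mathcal V_e^{\otimes N}=\bigoplus_{\lambda,\mu}\lambda\otimes\mu\otimes M_e(\lambda,\mu),
\end{equation}
where $M_e(\lambda,\mu)=\mathrm{Hom}_{S_N}(\lambda\otimes\mu,\mathcal V_e^{\otimes N})$. In this basis
\begin{equation}
\Omega_e=\bigoplus_{\lambda,\mu}\omega_\lambda\otimes\omega_\mu\otimes|\phi_e;\lambda\mu\rangle .
\end{equation}
Here $\omega_\lambda=\sum_a|a\rangle|a\rangle$ pairs the two sides of the strip. The squared Schmidt coefficients of $|\phi_e;\lambda\mu\rangle$ are the eigenvalues of $\tau_e^{\otimes N}$ on $M_e(\lambda,\mu)$.

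At a corner, $\Pi$ forces the two adjacent diagrams to agree and projects onto $\omega_\lambda/\sqrt{d_\lambda}$. All strips at a junction therefore share one diagram $\lambda_v$, of dimension $d_v$. The contraction around the junction is a closed index loop with $k_v$ normalising factors, which gives $d_v^{1-k_v/2}$. Hence
\begin{equation}\label{exact}
\Psi=\bigoplus_{\{\lambda_v\}}\ \prod_v d_v^{1-k_v/2}\bigotimes_{e=(uv)}|\phi_e;\lambda_u\lambda_v\rangle .
\end{equation}
Let $m(\lambda,\mu;\tau)$ be the trace of $\tau^{\otimes N}$ on the multiplicity space, and let $Z=\|\Psi\|^2$. The diagrams occur with probability
\begin{equation}\label{prob}
P=\frac1Z\prod_v d_v^{2-k_v}\prod_{e=(uv)}m(\lambda_u,\lambda_v;\tau_e).
\end{equation}
The diagrams at junctions touching both $X$ and its complement are known to both. Once they are fixed, only the strips in $\partial X$ entangle the two parts. So, for every $N$,
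\begin{equation}\label{newRT}
S_\Psi(X)=H+\Big\langle\sum_{e\in\partial X}S_e(\lambda_u,\lambda_v)\Big\rangle_P .
\end{equation}
Here $S_e(\lambda,\mu)$ is the entropy of the normalised operator $\tau_e^{\otimes N}$ on $M_e(\lambda,\mu)$. The term $H$ is the Shannon entropy of the shared diagrams. It is $O(\sqrt N)$, because there are at most $e^{C\sqrt N}$ diagrams. Equation (\ref{newRT}) is the RT formula corrected by winding, with $S_e$ in the place of area over $4G$.

The norm has two lower bounds,
\begin{equation}\label{Z}
Z\ge1,\qquad Z\ge N!^{\,\chi}\prod_e D_e^N .
\end{equation}
The first is the contribution of one-row diagrams. For the second, expand $\Pi$ as an average over permutations at the $2E$ corners. Every term is nonnegative, being a sum of products of traces of powers of the $\tau_e$. In a fraction $N!^{\,V-2E}$ of the terms the permutations agree around each junction. Each such term equals $\prod_e\|\Omega_e\|^2=N!^{\,E}\prod_eD_e^N$.

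Next I restore the junctions. On each strip side, a unitary controlled by the link variable moves the register $z'$ to the frame of the far junction. Every corner of $v$ then holds two copies of $z_v$ for each of the $N$ sheets. To each sheet apply
\begin{equation}
|z\rangle|\tilde z\rangle\mapsto\delta_{z\tilde z}\,J_v(z)^{1/k_v}\,|y(z)\rangle ,
\end{equation}
where $y(z)$ lists the spins of $z$ that lie on this corner. Together these maps identify all copies of $z_v$ and insert its weight. They respect the gauge action, so $\Phi=(\bigotimes_iO_i)\Psi$ up to normalisation. Each $O_i$ acts on boundary $i$ alone and has norm at most $e^{CN}$.

Expanding $\Pi$ writes $\|\Phi\|^2$ and $\|\Psi\|^2$ as sums over the same gluing permutations. Each term is a partition function with positive weights. Corresponding terms differ only in how $O(N)$ junction spins are weighted and identified. Freezing those spins to one fixed value changes either term by a factor $e^{O(N)}$, and the frozen terms agree up to such a factor. Hence $\|\Phi\|\ge e^{-CN}\|\Psi\|$.

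Operators on the two sides of a cut raise no Schmidt coefficient by more than the product of their norms. Combining this with (\ref{exact}), and bounding each sum over diagrams by $e^{C\sqrt N}$ times its largest term, the reduced state $\rho_X$ of $\Phi$ obeys
\begin{multline}\label{master}
\Tr\rho_X^\alpha\le e^{C\sqrt N+\alpha CN}Z^{-\alpha}\max_{\{\lambda_v\}}\prod_v d_v^{\alpha(2-k_v)}\\
\times\prod_{e\notin\partial X}m(\lambda_u,\lambda_v;\tau_e)^\alpha\prod_{e\in\partial X}m(\lambda_u,\lambda_v;\tau_e^\alpha)
\end{multline}
for all real $0<\alpha\le2$. No continuation from integer $\alpha$ is involved.

It remains to bound the multiplicities. Let $\tau\ge0$ have largest eigenvalue one and trace $D$. For $0\le a\le1$ and $0<T<1$, I claim that
\begin{equation}\label{lemma}
m(\lambda,\mu;\tau)\le\frac{\big[(8e)^{2N}d_\lambda d_\mu\big]^a}{T^N(1-T)^{4DN^{1-a}}} .
\end{equation}
The proof counts contingency tables, as in the bounds of Pak and Panova on Kronecker coefficients [21]. It also uses a dimension estimate of the kind found in [22]. The standard facts on $S_N$ are in [23].

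Let $\lambda$ have $r\le\sqrt N$ diagonal boxes, row lengths $\lambda_i$ and column lengths $\lambda_j'$. Cut it into rows of $R_i=\lambda_i-i+1$ boxes on or above the diagonal and columns of $Q_j=\lambda_j'-j$ boxes below it. Call the nonzero sizes $n_1,n_2,\dots$; there are at most $2\sqrt N$ of them. Put $p_i=n_i/N$ and $h=-\sum_i p_i\log p_i$.

A box outside the $r\times r$ square has hook length at most the size of its piece. Inside the square the hook length is $R_i+Q_j$. For $i\le j$ this exceeds the size $R_i$ by a factor at most $1+Q_j/(r-i+1)$. The product of these factors over $i$ is at most $\binom{Q_j+r}{r}\le2^{Q_j+r}$. The boxes with $i>j$ similarly cost at most $2^{R_i+r}$ for each $i$, since $Q_j\ge r-j$. The total excess is at most $2^{N+2r^2}\le8^N$. The hook length formula then gives
\begin{equation}\label{hook}
d_\lambda\ge\frac{N!}{8^N\prod_i n_i^{n_i}}\ge(8e)^{-N}e^{Nh}.
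\end{equation}

Build $\lambda$ by adding $R_1,Q_1,R_2,Q_2,\dots$ in turn. Pieri's rule shows that $\lambda$ occurs in the representation induced from $\prod_iS_{n_i}$, with the trivial character on rows and the sign character on columns. The same holds for $\mu$, with data $n_j',p_j',h'$. By Mackey's formula, the tensor product of the two induced representations is a sum over nonnegative integer matrices $(n_{ij})$ with row sums $n_i$ and column sums $n_j'$. Each summand is induced from a product of trivial and sign characters of $\prod S_{n_{ij}}$. The trace of $\tau$ on an exterior power is at most its trace on the symmetric power. Therefore
\begin{equation}
m(\lambda,\mu;\tau)\le\sum_{(n_{ij})}\prod_{i,j}\Tr\,\mathrm{Sym}^{n_{ij}}\tau .
\end{equation}
Set $t_{ij}=T(p_ip_j')^a$. For every matrix in the sum, $\prod t_{ij}^{n_{ij}}=T^Ne^{-aN(h+h')}$. Multiplying by this number and dropping the constraints on the row and column sums gives
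\begin{equation}
m\le T^{-N}e^{aN(h+h')}\prod_{i,j}\det(1-t_{ij}\tau)^{-1}.
\end{equation}
Convexity gives $(1-Tx)^{-1}\le(1-T)^{-x}$ for $0\le x\le1$. Concavity gives $\sum_ip_i^a\le(2\sqrt N)^{1-a}$. The product of determinants is thus at most $(1-T)^{-4DN^{1-a}}$, and (\ref{hook}) completes the proof of (\ref{lemma}).

Now suppose the lengths are fixed, so that $\dim\mathcal V_e$ is bounded. Choose
\begin{equation}
a=\frac{2\log\log N}{\log N},\quad \alpha=3a,\quad T=1-\frac1{\log N}.
\end{equation}
Each strip factor in (\ref{master}) is at most $\max(1,\dim M_e)$. Applying (\ref{lemma}) to the identity operator bounds it by $e^{CaN}(d_ud_v)^a$. The total power of $d_v$ is then $ak_v-3a(k_v-2)$, which is not positive because $k_v\ge3$. Since $Z\ge1$, we get $\log\Tr\rho_X^\alpha\le CaN$. R\'enyi entropies decrease with $\alpha$, and (\ref{fixed}) follows.

For growing lengths write $D=N^\delta$, and choose $a=\min(\delta,1)$ and $T=\frac12\min(1,N/D)$ in (\ref{lemma}). This gives
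\begin{equation}\label{hot}
m(\lambda,\mu;\tau)\le e^{CN}D^N\left(\frac{d_\lambda d_\mu}{N!}\right)^{\min(\delta,1)} .
\end{equation}
The same bound applies to $\tau_e^\alpha$, with $\delta_e$ replaced by $\delta_e(\alpha)=\log\Tr\tau_e^\alpha/\log N$. Since $\log\dim\mathcal V_e=O(\log N)$, we have $|\delta_e(\alpha)-\delta_e|\le C|\alpha-1|$.

Assume (\ref{above}), and write $d_v=\sqrt{N!}\,e^{-\kappa_v}$ with $\kappa_v\ge0$. Insert (\ref{hot}) and the second bound in (\ref{Z}) into (\ref{master}). The remaining powers of $N!$ cancel, because $\sum_v(2-k_v)=2\chi$. What is left of the diagrams is $\exp(-\sum_vb_v\kappa_v)$, where
\begin{equation}
b_v\ge\alpha\Big[\sum_{e\ni v}\min(\delta_e,1)-k_v+2\Big]-C|\alpha-1| .
\end{equation}
This is positive on a fixed interval around $\alpha=1$. On that interval
\begin{equation}\label{renyi}
\log\Tr\rho_X^\alpha\le N\sum_{e\in\partial X}\log\Tr\rho_e^\alpha+CN .
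\end{equation}
At $\alpha=1-\epsilon$ this bounds $S(X)$ from above, and at $\alpha=1+\epsilon$ it bounds $S(X)$ from below. By (\ref{heat}), both bounds equal $N\sum_{e\in\partial X} s_e+O(\epsilon N\log N+N/\epsilon)$. Taking $\epsilon=(\log N)^{-1/2}$ proves (\ref{restored}).

Assume instead (\ref{below}), and fix $\alpha<1$ close to one. For $\delta\le1$, (\ref{hot}) reads $m\le e^{CN}(d_\lambda d_\mu)^\delta$. The total power of $d_v$ in (\ref{master}) is then at most $-\alpha\eta+C(1-\alpha)$, which is negative. With $Z\ge1$ we obtain $\Tr\rho_X^\alpha\le e^{CN}$, and so $S(X)=O(N)$. This completes the proofs.

These conditions have a geometric meaning. The transfer matrix is a circuit of invertible gates of bounded depth. Changing $z$ or $z'$ therefore multiplies $W_e$ by an operator whose norm and inverse norm are bounded. Up to $O(1)$, $\log\Tr\tau_e^\alpha$ is thus the logarithm of the partition function of an open chain at inverse temperature $\alpha\beta$, with its ground state energy set to zero. For a critical seed in the scaling regime $1\ll\beta\ll\ell_e$,
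\begin{equation}
\log\Tr\tau_e^\alpha=\frac{cA_e}{12\alpha},\qquad A_e=\frac{2\pi\ell_e}{\beta},
\end{equation}
up to lattice corrections to the coefficient that vanish as $\beta\to\infty$. Here $A_e$ is the length along which two horizons run together [10]. Consequently $s_e=cA_e/6$ and $\delta_e=cA_e/(12\log N)$.

A three-boundary wormhole obeying the strict triangle inequalities has two junctions joined by three strips, with $A_1=A_{12}+A_{13}$ and cyclically. Conditions (\ref{above}) and (\ref{below}) then cover the two sides of $\sum_e\delta_e=1$. When the horizons grow in proportion to $\log N$,
\begin{equation}\label{threshold}
\lim_{N\to\infty}\frac{S_i}{NcA_i/6}=
\begin{cases}
1,& \sum_jA_j>\dfrac{24}{c}\log N,\\[8pt]
0,& \sum_jA_j<\dfrac{24}{c}\log N.
\end{cases}
\end{equation}
The same jump occurs, at total horizon length $(24|\chi|/c)\log N$, for any graph with all $\delta_e<1$ on which $\sum_{e\ni v}\delta_e/(k_v-2)$ is the same at every junction.

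The two bounds in (\ref{Z}) show the mechanism. The second comes from gluings in which the strings split and join in the same way in the bra and the ket. Every strip then closes into a thermal circle, as in the classical wormhole. The first corresponds to generic gluings, which forfeit the thermal weight $\prod_eD_e^N$ but are more numerous by a factor $N!^{|\chi|}$. When they dominate, the diagrams have small dimension, and the multiplicity spaces in (\ref{newRT}) are too small to hold the RT entropy. For the two-sided black hole $\chi=0$, and this competition is absent.

Above the threshold it is the long strings that supply the expected entropy. To see this in $\Psi$, let the $\tau_e$ be projectors and put $D=D_{12}D_{13}$. If all strings on boundary 1 wound only once, its entropy would be at most
\begin{equation}
\log\binom{N+D-1}{N}=N\max\Big(0,\log\frac DN\Big)+O(N).
\end{equation}
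With all windings included, (\ref{renyi}) gives $S_1=N\log D+O(N)$. The higher winding sectors restore a deficit of order $N\log N$.

In this article I derived the correction that winding strings make to the RT formula for wormhole states of symmetric orbifolds. Splitting and joining remove the entire leading entanglement of any fixed wormhole with $\chi<0$, and the expected magnitude is recovered above a sharp threshold. In particular, the limit of long horizons in [10] does not commute with the limit of large $N$.

Several questions remain. The proofs take $N\to\infty$ at fixed lattice spacing and use positive weights, so they do not yet cover the opposite order of limits or the fermions of the $T^4$ model. For a general graph, (\ref{above}) and (\ref{below}) leave an intermediate range, where (\ref{exact}) and (\ref{master}) still hold but I have not evaluated them. The calculation also makes no claim about the particular supergravity solution of [4].

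\end{document}
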